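\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbf N}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sD}{\mathscr D}
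\newcommand{\sG}{\mathscr G}

\title[Unstable manifolds with an arbitrary gap]{Unstable Manifolds of Stratified Euler Equations with an Arbitrary Spectral Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that the linearization of the incompressible stratified Euler equations at a steady state has an exponential dichotomy in $H^k$. We prove that this alone yields a local unstable manifold in dimensions $d\le4$, and in any dimension if $k\ge d$. This removes two hypotheses from a theorem of Lin, Wang and Zeng: that the spectral gap be large compared with the Lyapunov exponent of the steady flow, and that the unstable subspace be closed in a weaker Sobolev space. If $k<d$, it suffices that the unstable rate exceed twice that exponent. The proof rewrites the equations as an autonomous semilinear system in which the Lagrangian map is measured only in $C^{1,\theta}$. As an application, a stratified Couette flow in a periodic channel has an infinite-dimensional unstable manifold.
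\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An ideal incompressible fluid with density $\rho$, velocity $v$ and pressure $p$ obeys
\begin{equation}\label{E:Euler}
\begin{cases}
\rho_t+v\cdot\nabla\rho=0,\quad \nabla\cdot v=0&\text{in }\Omega,\\
\rho(v_t+v\cdot\nabla v)+\nabla p+\rho g e_d=0&\text{in }\Omega,\\
v\cdot\N=0&\text{on }\p\Omega,
\end{cases}
\end{equation}
where $\N$ is the outward unit normal and $g\ge0$. We take $\Omega=\T^{d_1}\times\R^{d_2}$, or $\Omega=\T^{d_1}\times\Omega_2$ with $\Omega_2\subset\R^{d_2}$ a smooth bounded domain. Here $d=d_1+d_2\ge2$, and $g=0$ if $d_2=0$. Our question is whether an exponential dichotomy of the linearized flow at an equilibrium is by itself enough to produce a local unstable manifold.

For semilinear equations the answer is classical \cite{CL88}. For the Euler equations the obstacle is the derivative lost in the transport term. Nonlinear instability has been derived from linear instability in many settings, for instance in \cite{FSV97,HG03,Lin04}. Unstable manifolds were first constructed by Lin and Zeng \cite{LZ13} for homogeneous fluids, using the fact that the Lagrangian equations are an ODE \cite{EM70}. They required a spectral gap larger than a multiple of the Lyapunov exponent of the steady flow, and remarked that this condition might be technical. The closest work to ours is that of Lin, Wang and Zeng \cite{LWZ}, who treated \eqref{E:Euler} under a condition of the same kind.

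Two recent papers handle derivative loss in other quasilinear problems. Shatah and Zeng \cite{SZ26} assume energy estimates for the linearizations at all nearby states, and work in the domains of powers of the linearized operator. For \eqref{E:Euler} these domains gain derivatives only along the steady flow. Shao and Yang \cite{SY26} develop a paradifferential method for the capillary jet.

\medskip\noindent$\bullet$ {\bf Equilibrium.}
Let $\cZ^l=\{f\in L^\infty:\nabla f\in H^{l-1}\}$. We fix integers $k>d/2+1$ and $r\ge3$, and a steady solution with
\begin{equation}\label{E:steady}
\inf\rho_0>0,\qquad \rho_0\in\cZ^{k+r},\qquad Dv_0,\ \nabla p_0\in\cZ^{k+r-1}.
\end{equation}
Let $H^l_{\rm Euler}$ be the space of divergence free $H^l$ vector fields tangent to $\p\Omega$. Put $X^l=H^l(\Omega,\R)\times H^l_{\rm Euler}$ and $X=X^k$. By a \emph{solution} we mean a continuous curve
\[
U=(\sigma,w)=(\rho-\rho_0,v-v_0)\in X
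\]
such that \eqref{E:Euler} holds with $\nabla(p-p_0)\in H^k$.

Let $u_0(t,\cdot)$ be the flow of $v_0$, and let $\mu_0$ be the larger of the exponential growth rates of $\|Du_0(t)\|_{L^\infty}$ as $t\to\pm\infty$. The \emph{distortion exponent} is
\begin{equation}\label{E:chi}
\chi=\lim_{t\to+\infty}\frac1t\log\sup_{x}|Du_0(t,x)|\,|Du_0(t,x)^{-1}|\in[0,2\mu_0].
\end{equation}
The limit exists by subadditivity.

\medskip\noindent$\bullet$ {\bf Linearization and exponential dichotomy.}
The linearized equations
\begin{equation}\label{E:lin}
(\p_t+v_0\cdot\nabla)\sigma=-w\cdot\nabla\rho_0,\qquad
(\p_t+v_0\cdot\nabla)w=-w\cdot\nabla v_0-\frac{\nabla\pi}{\rho_0}+\frac{\sigma\nabla p_0}{\rho_0^2}
\end{equation}
generate a strongly continuous group $e^{tL}$ on $X$. We assume the same dichotomy as in \cite{LWZ}.
\begin{itemize}
\item[(ED)] $X=X_u\oplus X_{cs}$, where $X_u\ne\{0\}$ and $X_{cs}$ are closed and invariant under $e^{tL}$, and for some $\lambda_u>\lambda_{cs}\ge0$,
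\[
\|e^{tL}|_{X_u}\|\le Ce^{\lambda_ut}\quad(t\le0),\qquad \|e^{tL}|_{X_{cs}}\|\le Ce^{\lambda_{cs}t}\quad(t\ge0).
\]
\end{itemize}
The associated projections are denoted by $P_u$ and $P_{cs}$.

\medskip\noindent$\bullet$ {\bf Main results.}
Put $\lambda_*=\lambda_{cs}$ if $k\ge d$, and $\lambda_*=\max\{\lambda_{cs},\chi\}$ if $k<d$. Since $k>d/2+1$, the second case occurs only when $d\ge5$.

\begin{theorem}\label{T:main}
Assume \eqref{E:steady} and {\rm(ED)}. If $k<d$, assume also $\lambda_u>\chi$. Then there are $\delta,C>0$ and a map $\Theta:\overline{B_\delta(X_u)}\to X$ with $\Theta(0)=0$, which is a homeomorphism onto its image $W^u$, such that the following hold.
\begin{enumerate}
\item For $1\le j\le\min\{r-1,k\}$, $\Theta$ is $C^j$ as a map into $X^{k-j}$, and $\sD\Theta(0)$ is the inclusion of $X_u$.
\item Every $U(0)\in W^u$ has a unique solution on $(-\infty,0]$, and
\[
\|U(t)\|_{H^k}\le Ce^{\lambda_ut}\|U(0)\|_{H^k},\qquad t\le0.
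\]
In either time direction, solutions can leave $W^u$ only through $\Theta(\p B_\delta(X_u))$.
\item If a solution satisfies $\sup_{t\le0}e^{-\lambda t}\|U(t)\|_{H^k}<\infty$ for some $\lambda>\lambda_*$, then $U(t)\in W^u$ for all sufficiently negative $t$.
\item Suppose that $X_u$ is closed in $X^{k-r_1}$ for some $1\le r_1\le k$. Then, for all $j$ as in {\rm(1)}, $W^u$ is a $C^j$ submanifold of $X^{k-j}$ tangent to $X_u$ at $0$. Moreover $\|U(0)\|_{H^k}$ may be replaced by $\|U(0)\|_{L^2}$ in {\rm(2)}.
\end{enumerate}
\end{theorem}

\begin{remark}
The symmetry $(t,v)\mapsto(-t,-v)$ does not change $\chi$, and gives the corresponding theorem for stable manifolds.
\end{remark}

Time translates of one nonzero solution on $W^u$ give the following.

\begin{corollary}
Under the assumptions of Theorem \ref{T:main} there is $\delta'>0$ such that, for every $\ep\in(0,1)$, some solution satisfies $\|U(0)\|_{H^k}\le\ep$ and $\|U(T)\|_{L^2}\ge\delta'$ with $0\le T\le\lambda_u^{-1}\log(C/\ep)$.
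\end{corollary}

For comparison, \cite[Theorem 1.1]{LWZ} assumes (ED), $r\ge4$, and
\begin{equation}\label{E:old}
\mathcal I=[\lambda_{cs}+2K_0\mu,\ \lambda_u-K_0\mu]\ne\emptyset,\qquad X_u\text{ closed in }X^{k-r_1},
\end{equation}
where $\mu>\mu_0$ and $K_0$ is a positive integer depending on $k+r$. It gives the decay rate $\lambda_u-K_0\mu$, property (3) for $\lambda\in\mathcal I$, and smoothness for $j\le\min\{r-2,r_1\}$. Since \eqref{E:old} implies $\mathcal I\subset(\lambda_*,\lambda_u)$, Theorem \ref{T:main} applies whenever that theorem does, and improves each of these three conclusions. On a bounded domain the second condition in \eqref{E:old} forces $\dim X_u<\infty$, by Rellich's theorem. Section \ref{S:2D} gives an equilibrium on such a domain where (ED) holds with $\dim X_u=\infty$.

We do not know whether $\lambda_u>\chi$ can be dropped when $k<d$. We also do not track how the constants depend on the equilibrium.

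The proof builds on the Lagrangian strategy of \cite{LZ13,LWZ}. There the Lagrangian map is measured in $H^k$, and each change of variables costs a power of $e^{\mu|t|}$. In Section \ref{S:Lag} we first differentiate $U$ up to order $k$ and only then compose with the Lagrangian map. The result is measured in $L^2$, where this composition is an isometry. The Lagrangian map itself is then needed only in $C^{1,\theta}$, with $\theta$ arbitrarily small. This is similar in spirit to Alinhac's paracomposition \cite{Al86}, though we use no paradifferential calculus. In a frame moving with the steady flow the equations become autonomous and semilinear.

In Section \ref{S:InMa} we show that the only new growth rate in this system is essentially $\chi$, and construct $W^u$ when $\lambda_u>\chi$. In Section \ref{S:chi} we prove that this inequality is automatic for $k\ge d$.

\begin{proposition}\label{P:chi}
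If \eqref{E:steady} and {\rm(ED)} hold and $k\ge d$, then $\chi\le\lambda_{cs}$.
\end{proposition}

\noindent{\bf Notations.} $B_\delta(E)$ is the open ball of radius $\delta$ about $0$ in $E$. We write $\sD$ for Fr\'echet derivatives and $D,\nabla$ for spatial ones. Functions may be vector valued, and spaces are complexified when needed. The space $c^{j,\theta}$ is the closure of $C_c^\infty(\bar\Omega)$ in $C^{j,\theta}(\bar\Omega)$. The normal $\N$ is extended smoothly to $\bar\Omega$, with $\N=0$ if $\p\Omega=\emptyset$. Fixed coefficients, including the equilibrium, are extended to $\T^{d_1}\times\R^{d_2}$ with the same regularity.

\section{Analysis in Lagrangian coordinates of low regularity}\label{S:Lag}

We use the local well-posedness result \cite[Theorem 2.1]{LWZ}: under \eqref{E:steady} there is $T>0$ such that every sufficiently small $U(0)\in X$ has a unique solution on $[-T,T]$.

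Let $G$ be the closure of $\nabla H^1$ in $L^2$, and let $Q$ be the orthogonal projection onto $G$. For $f,f'\in L^2$, scalar and vector valued respectively, define $h=S(f,f')\in H^1$ by
\[
\int_\Omega h\phi+\nabla h\cdot\nabla\phi=\int_\Omega f\phi+f'\cdot\nabla\phi\qquad\forall\phi\in H^1 .
\]
Thus $S(h,\nabla h)=h$. By the classical estimates for the Neumann problem, $Q$ is bounded on $H^m$. Likewise $S$ is bounded from $H^m$ to $H^{m+1}$, from $L^2\cap L^q$ to $W^{1,q}$ for $2\le q<\infty$, and from $L^2\cap c^{0,\theta}$ to $c^{1,\theta}$.

The field $v_0\cdot\nabla w-w\cdot\nabla v_0$ is divergence free and tangent to $\p\Omega$. Hence, for small $U$, \eqref{E:Euler} is equivalent to
\begin{equation}\label{E:U}
U_t+v\cdot\nabla U=F(U):=-\big(w\cdot\nabla\rho_0,\ w\cdot\nabla v_0+\tau\nabla p_0+(\rho_0^{-1}+\tau)V\big),
\end{equation}
where $\tau=\rho^{-1}-\rho_0^{-1}$ and $V=\nabla(p-p_0)$ are determined by
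\begin{gather}
(\rho_0+\sigma)\tau+\sigma/\rho_0=0,\label{E:tau}\\
Q\big((\rho_0^{-1}+\tau)QV\big)+(I-Q)V+Q(w\cdot\nabla w)+Q(2w\cdot\nabla v_0+\tau\nabla p_0)=0.\label{E:V}
\end{gather}

\subsection{Liftable maps}
Fix $0<\theta<\theta_0:=1-\frac d{2(k-1)}$ and put $\cC=c^{1,\theta}(\Omega,\R^d)$. We always write $\psi=\id+\eta$ with $\eta\in\cC$. Let $\sG$ be the set of volume preserving diffeomorphisms $\psi$ of $\bar\Omega$ with $\eta$ in a small fixed closed ball of $\cC$. It is closed in $\id+\cC$. For $\psi,\tilde\psi\in\sG$, extending $f$ and integrating along segments gives
\begin{equation}\label{E:comp}
\|f\circ\psi^{\pm1}-f\circ\tilde\psi^{\pm1}\|_{L^2}\le C\|f\|_{H^1}\|\eta-\tilde\eta\|_{L^\infty}.
\end{equation}
By density, for each fixed $f\in L^2$ the left side tends to $0$ with $\|\eta-\tilde\eta\|_{L^\infty}$.

For $f\in H^m$ let $J^mf=(\p^\alpha f)_{|\alpha|\le m}$. This jet belongs to the space $\cH^m$ of all families $(Z_\alpha)_{|\alpha|\le m}$ of $L^2$ functions, and $\|f\|_{H^m}=\|J^mf\|_{L^2}$. We regard $\cH^m$ itself as a vector valued $H^0$.

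Let $\Phi$ map a neighborhood of $0$ in $H^m$ to $H^n$, with $\Phi(0)=0$. We call $\Phi$ \emph{liftable} if there is a $C^{r-1}$ map $\widehat\Phi$, from a neighborhood of $0$ in $\cC\times\cH^m$ to $\cH^n$, such that
\begin{equation}\label{E:lift}
\widehat\Phi\big(\eta,(J^mf)\circ\psi\big)=(J^n\Phi(f))\circ\psi\qquad\text{whenever $\psi\in\sG$ and $\eta,f$ are small.}
\end{equation}
Subtracting $\widehat\Phi(\eta,0)$, we always arrange that $\widehat\Phi(\eta,0)=0$ for all small $\eta\in\cC$. Sums, tuples and compositions of liftable maps are liftable. So are differential operators with $C_b^\infty$ coefficients. A map $\Phi$ into $H^n$ is liftable if and only if $J^n\Phi$ is liftable into $L^2$.

\begin{lemma}\label{L:L2}
The operators $Q:L^2\to L^2$ and $S:L^2\to H^1$ are liftable.
\end{lemma}

\begin{proof}
For $\psi\in\sG$ the map $C_\psi f=f\circ\psi$ is unitary on $L^2$ and bijective on $H^1$. It maps $G$ onto $BG$, where $B=(I+D\eta)^{-T}$. So $C_\psi QC_\psi^{-1}$ is the orthogonal projection onto $BG$, namely
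\[
BQ\,(QB^TBQ+I-Q)^{-1}QB^T .
\]
This expression is analytic in $D\eta\in L^\infty$ near $0$, whether or not $\psi\in\sG$. The operator $J^1S$ is the orthogonal projection onto $J^1H^1$. The same argument applies to it with $\mathrm{diag}(1,B)$ in place of $B$.
\end{proof}

The next lemma writes the usual proof of elliptic regularity as an identity.

\begin{lemma}\label{L:div}
For each $m\ge1$ there is a liftable linear operator $T_m$ between $L^2$ spaces such that
\[
J^mV=T_m\big(V,\,J^{m-1}(\nabla\cdot V),\,J^m\beta\big)
\]
whenever $V\in G\cap H^m$, $\beta\in H^m(\Omega)$, and $V\cdot\N=\beta$ on $\p\Omega$.
\end{lemma}

\begin{proof}
The fields $Y_i=(I-\N\N^T)e_i$ are tangent to $\p\Omega$. Since $DV$ is symmetric,
\[
V_i:=\nabla(Y_i\cdot V)=(DV)Y_i+(DY_i)^TV\in G .
\]
For every vector $\N$, the map $M\mapsto(M(I-\N\N^T),\operatorname{tr}M)$ is injective on symmetric matrices. Therefore
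\begin{equation}\label{E:alg}
DV\text{ is a linear combination of }V_1,\dots,V_d,\ V,\ \nabla\cdot V\text{ with $C_b^\infty$ coefficients.}
\end{equation}

Let $m=1$, $Y=Y_i$ and $W=V-\beta\N$. Both $Y$ and $W$ are tangent to $\p\Omega$. Integration by parts and antisymmetry show that $\sum_l\p_l(Y^lW-W^lY)$ is orthogonal to $G$. Hence
\[
V_i=QV_i=Q\big(W\cdot\nabla Y+(\nabla\cdot W)Y-(\nabla\cdot Y)W+Y\cdot\nabla(\beta\N)+(DY)^TV\big).
\]
The argument of $Q$ involves only $V$, $\nabla\cdot V$ and $J^1\beta$. Together with \eqref{E:alg} and Lemma \ref{L:L2}, this defines $T_1$.

For $m\ge2$, the operator $T_{m-1}$ already gives $J^{m-1}V$. Moreover
\begin{gather*}
\nabla\cdot V_i=Y\cdot\nabla(\nabla\cdot V)+2\textstyle\sum_l\p_lY\cdot\p_lV+\Delta Y\cdot V,\\
V_i\cdot\N=\beta_i:=Y\cdot\nabla\beta+V\cdot(\N\cdot\nabla Y-Y\cdot\nabla\N)\quad\text{on }\p\Omega .
\end{gather*}
Thus $V_i$, $J^{m-2}(\nabla\cdot V_i)$ and $J^{m-1}\beta_i$ are combinations of $J^{m-1}V$, $J^{m-1}(\nabla\cdot V)$ and $J^m\beta$ with smooth coefficients. A second use of $T_{m-1}$ gives $J^{m-1}V_i$. Applying $J^{m-1}$ to \eqref{E:alg} then defines $T_m$.
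\end{proof}

\begin{lemma}\label{L:R}
For $m\ge0$, the operators $Q:H^m\to H^m$ and $S:H^m\to H^{m+1}$ are liftable. Moreover $J^m$ has a liftable linear left inverse $R_m:\cH^m\to H^m$.
\end{lemma}

\begin{proof}
Let $m\ge1$. For $V=Qf'$ apply Lemma \ref{L:div} with $\nabla\cdot V=\nabla\cdot f'$ and $\beta=f'\cdot\N$. For $h=S(f,f')$ apply it to $V=\nabla h$, with $\nabla\cdot V=h-f+\nabla\cdot f'$ and $\beta=f'\cdot\N$, and use induction on $m$. Finally put $R_0=I$ and
\[
R_mZ=S\Big(R_{m-1}(Z_\alpha)_{|\alpha|<m},\ \big(R_{m-1}(Z_{\alpha+e_i})_{|\alpha|<m}\big)_{i=1}^d\Big).
\]
By induction $R_mJ^mf=S(f,\nabla f)=f$.
\end{proof}

\begin{lemma}\label{L:prod}
Let $m\in\{k-1,k\}$, $|\alpha|+|\alpha'|\le m$ and $b\in\cZ^{k+r-1}$.
\begin{enumerate}
\item The maps $(f_1,f_2)\mapsto\p^\alpha f_1\,\p^{\alpha'}f_2$ and $f\mapsto\p^\alpha b\,\p^{\alpha'}f$ are liftable from $H^m$ to $L^2$.
\item There is a smooth map $\cW:\cC\times\cH^k\to\cC$, linear in its second argument, with $\cW(\eta,(J^kw)\circ\psi)=w\circ\psi$ for $\psi\in\sG$ and $w\in H^k(\Omega,\R^d)$.
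\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_0=L^2\cap c^{0,\theta}$ and $E_j=L^2\cap L^{2m/j}$ for $1\le j\le m$. These spaces increase with $j$, and $E_i\cdot E_j\subset L^2$ if $i+j\le m$. Since $2m>d$ and $\theta<1-\frac d{2m}$, Sobolev embedding shows that $S$ maps $E_{j+1}$ to $E_j$. Define an operator on $\cH^m$ by
\[
(\Sigma(\eta)Z)_\alpha=\begin{cases}S\big(Z_\alpha,(I+D\eta)^T(Z_{\alpha+e_i})_{i=1}^d\big),&|\alpha|<m,\\ Z_\alpha,&|\alpha|=m.\end{cases}
\]
By the chain rule, it fixes $(J^mf)\circ\psi$ for $\psi\in\sG$. By induction, $(\Sigma(\eta)^lZ)_\alpha\in E_{\max\{|\alpha|,m-l\}}$. So $(\eta,Z)\mapsto(\Sigma(\eta)^mZ)_\alpha$ is a continuous polynomial map into $E_{|\alpha|}$. The product of two such maps lifts the first map in (1).

For the second map, note that $b\in C_b^r$, so $\eta\mapsto b\circ\psi$ is $C^{r-1}$ into $L^\infty$. If $\alpha\ne0$, the derivatives of $\p^\alpha b$ of order at most $r-1$ lie in $H^{m-|\alpha|}\subset E_{|\alpha|}$. For small $\eta$ the maps $\id+\eta$ are uniformly bi-Lipschitz. Taylor's formula and the density of test functions then show that $\eta\mapsto(\p^\alpha b)\circ\psi$ is $C^{r-1}$ into $E_{|\alpha|}$. This proves (1).

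For (2) take $m=k-1$, and apply $\Sigma(\eta)^m$ to the parts of $Z$ that correspond to $J^mw$ and to $J^m\nabla w$. Let $f,f'\in E_0$ be the resulting components of order zero. For each component of $w$, set $\cW=S(f,(I+D\eta)^Tf')$.
\end{proof}

\begin{lemma}\label{L:IFT}
Let $\Phi(f,h)$ be liftable from $H^k\times H^k$ to $H^k$, with $\sD_h\Phi(0,0)$ invertible. Then the local solution $h(f)$ of $\Phi(f,h)=0$ is liftable.
\end{lemma}

\begin{proof}
The projection $\Pi=J^kR_k$ is liftable on $\cH^k$. Consider the equation
\[
\widehat\Phi\big(\eta,Z,\widehat\Pi(\eta,Z')\big)+Z'-\widehat\Pi(\eta,Z')=0 .
\]
Its derivative in $Z'$ at the origin is $J^k\sD_h\Phi(0,0)R_k+I-\Pi$, which is invertible. So it has a unique small solution $Z'(\eta,Z)$, of class $C^{r-1}$. If $\psi\in\sG$ and $Z=(J^kf)\circ\psi$, then $(J^kh(f))\circ\psi$ is a small solution. It therefore equals $Z'(\eta,Z)$.
\end{proof}

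\subsection{Rewriting the Euler equations as a semilinear system}
Write $J=J^k$, and let $\cH=\cH^k$ be the space that contains the jets of $U=(\sigma,w)$. The operator $R=\mathrm{diag}(1,I-Q)R_k:\cH\to X$ is liftable, and $RJ=I$ on $X$. Differentiating \eqref{E:U} gives
\begin{equation}\label{E:JU}
(\p_t+v\cdot\nabla)JU=\cF(U),\qquad
\cF(U)_\alpha=\p^\alpha F(U)-\sum_{0<\alpha'\le\alpha}\binom\alpha{\alpha'}\p^{\alpha'}v\cdot\nabla\p^{\alpha-\alpha'}U .
\end{equation}

\begin{proposition}
For every $\kappa\ge0$, the map $\cF_\kappa(Z)=\cF(RZ)-\kappa(Z-JRZ)$ is liftable from $\cH$ to $\cH$.
\end{proposition}

\begin{proof}
We extend maps on $X$ to $H^k$ by replacing $w$ with $(I-Q)w$. The sum in \eqref{E:JU} consists of products of derivatives of $Dv_0+Dw$ and of $DU$, of total order at most $k-1$. It is liftable by Lemma \ref{L:prod} with $m=k-1$.

It remains to lift $F$ as a map into $H^k$. By Lemma \ref{L:prod} with $m=k$, products in $H^k$ are liftable, and so is multiplication by $\rho_0^{\pm1}$, $\nabla\rho_0$, $Dv_0$ or $\nabla p_0$. Lemma \ref{L:IFT} and \eqref{E:tau} show that $\tau$ is liftable.

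The field $Q(w\cdot\nabla w)$ is liftable into $L^2$. Its divergence $\operatorname{tr}(Dw)^2$ is liftable into $H^{k-1}$. Its normal trace is the trace of $-w\cdot(w\cdot\nabla\N)$, which is liftable into $H^k$. So the field lies in $H^k$ by elliptic regularity, and it is liftable into $H^k$ by Lemma \ref{L:div}.

Finally, $Q\rho_0^{-1}Q+I-Q$ is invertible on $H^k$, by the Lax--Milgram theorem and elliptic regularity (see \cite[Lemma 2.3]{LWZ}). Lemma \ref{L:IFT} and \eqref{E:V} show that $V$ is liftable, and hence so is $F$.
\end{proof}

Let $Z^w$ denote the velocity components of $Z$. For small $z=(\eta,Z)\in\cC\times\cH$, subject to no constraint, consider
\begin{equation}\label{E:ext}
\begin{cases}
\eta_t+v_0\cdot\nabla\eta=v_0\circ(\id+\eta)-v_0+\cW(\eta,Z^w),\\
Z_t+v_0\cdot\nabla Z=\widehat\cF_\kappa(\eta,Z).
\end{cases}
\end{equation}
Since $Dv_0\in C_b^r$, the map $\eta\mapsto v_0\circ(\id+\eta)-v_0$ is $C^{r-1}$ on $\cC$. The group $z\mapsto z\circ u_0(-t)$ is strongly continuous on $\cC\times\cH$. So \eqref{E:ext}, understood in the mild sense, is a semilinear equation
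\begin{equation}\label{E:z}
z_t=\cA z+\cN(z),\qquad\cN\in C^{r-1},\quad\cN(0)=0,\quad\sD\cN(0)=0,
\end{equation}
where $\cA$ generates a strongly continuous group. Because $\cW(\eta,0)=0$ and $\widehat\cF_\kappa(\eta,0)=0$, the operator $\cA$ is triangular:
\begin{gather*}
\cA(\eta,Z)=(\cA_0\eta+\cW(0,Z^w),\ \cL_\kappa Z),\\
\cA_0=-v_0\cdot\nabla+Dv_0,\qquad \cL_\kappa=-v_0\cdot\nabla+\sD\cF(0)R-\kappa(I-JR).
\end{gather*}

The states that describe a fluid form the set
\[
\cM=\{(\eta,(JU)\circ\psi):\psi\in\sG,\ U\in X\},\qquad\text{on which we define }\ \cE(\eta,(JU)\circ\psi)=U.
\]
By \eqref{E:comp}, $\cM$ is closed and $\cE:\cM\to X$ is continuous. Also $\|\cE(\eta,Z)\|_{H^k}=\|Z\|_{L^2}$.

Given a solution $U$ and a time $t_0$, let $u(t)$ be the flow of $v$ with $u(t_0)=\id$. The \emph{lift of $U$ from $t_0$} is the curve $z=(\eta,(JU)\circ\psi)$, where $\psi(t)=u(t)\circ u_0(t_0-t)$.

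\begin{lemma}\label{L:lift}
The lift is continuous in $\cC\times\cH$. As long as it remains small, it lies in $\cM$ and solves \eqref{E:ext}.
\end{lemma}

\begin{proof}
We have $(\p_t+v_0\cdot\nabla)\psi=v\circ\psi$. On compact time intervals, $w$ is bounded in $C^{1,\theta_0}$ and vanishes uniformly at infinity. By Gronwall's inequality the same holds for $\eta$, and $\eta$ is continuous in time with values in $L^\infty$. Since $\theta<\theta_0$, interpolation shows that $\eta$ is continuous with values in $\cC$. The continuity of $Z$ follows from the strong continuity of composition on $L^2$.

The first equation of \eqref{E:ext} now follows from Lemma \ref{L:prod}(2). Integrating \eqref{E:JU} along the flow $u$ gives the mild form of $(\p_t+v_0\cdot\nabla)Z=\cF(U)\circ\psi$. Since $\cF(U)=\cF_\kappa(JU)$, this is the second equation, by \eqref{E:lift}.
\end{proof}

In particular, by the standard estimates for \eqref{E:z}, small data $U(t_0)$ have solutions on $|t-t_0|\le1$. These satisfy $\|U(t)\|_{H^k}\le C\|U(t_0)\|_{H^k}$ and depend continuously on $U(t_0)$ in $X$.

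\section{Local unstable manifolds: proof of Theorem \ref{T:main}}\label{S:InMa}

By Proposition \ref{P:chi}, whose proof is independent of this section, $\lambda_*=\max\{\lambda_{cs},\chi\}<\lambda_u$ in all cases. Fix
\[
\lambda_*<\lambda_1<\lambda_2<\lambda<\lambda_u .
\]

\subsection{Linearization in Lagrangian formulation}

\begin{lemma}\label{L:ED}
If $\theta$ is small and $\kappa$ is large, then $\|e^{t\cA_0}\|\le Ce^{\lambda_1t}$ for $t\ge0$, both on $\cC$ and in the $L^\infty$ norm. Moreover there are complementary projections $\cP_u,\cP_{cs}$ on $\cC\times\cH$, commuting with $e^{t\cA}$, with the following properties.
\begin{enumerate}
\item $\cP_u$ vanishes on $\cC\times\{0\}$. The map $\iota a=\cP_u(0,Ja)$ is an isomorphism from $X_u$ onto the range of $\cP_u$, and the second component of $\iota a$ is $Ja$.
\item $\|e^{t\cA}\cP_u\|\le Ce^{\lambda_ut}$ for $t\le0$, and $\|e^{t\cA}\cP_{cs}\|\le Ce^{\lambda_1t}$ for $t\ge0$.
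\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=Dv_0$. Along a trajectory of $v_0$, a solution of $\eta_t=\cA_0\eta$ satisfies
\[
\tfrac d{dt}\eta=A\eta,\qquad \tfrac d{dt}D\eta=A\,D\eta-D\eta\,A+(\eta\cdot\nabla)A .
\]
The homogeneous part of the second equation is solved by conjugation with $Du_0$. Also $|Du_0^{-1}|\ge1$, as $\det Du_0=1$. By \eqref{E:chi} and Duhamel's formula, $e^{t\cA_0}$ has growth rate at most $\chi$ on $C_b^0$ and on $C_b^1$. On $C_b^2$ it has some finite growth rate $\chi'$. By interpolation, its growth rate on $\cC$ is at most $(1-\theta)\chi+\theta\chi'$. This is less than $\lambda_1$ for small $\theta$.

Differentiating \eqref{E:lin} in $x$ gives $e^{t\cL_\kappa}J=Je^{tL}$ for every $\kappa$. On $\cH/JX$ the operator $I-JR$ induces the identity. By Duhamel's formula, the group induced there by $e^{t\cL_\kappa}$ is $e^{-\kappa t}$ times the one induced by $e^{t\cL_0}$. We choose $\kappa$ so that it decays exponentially.

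The closed subspaces $\cC\times\{0\}\subset\cC\times JX\subset\cC\times\cH$ are invariant under $e^{\cA}$. The operators induced on the three successive factors are $e^{\cA_0}$, a copy of $e^L$, and an operator of spectral radius less than $1$. None of them has spectrum in the annulus $e^{\lambda_1}\le|\zeta|<e^{\lambda_u}$. Hence the resolvent of $e^{\cA}$ exists there, preserves these subspaces, and induces the three resolvents.

Let $\cP_{cs}$ be the Riesz projection of $e^{\cA}$ for $|\zeta|<e^{\lambda_1}$, and let $\cP_u=I-\cP_{cs}$. On the three factors $\cP_u$ induces $0$, $P_u$ and $0$. This gives (1), and also $e^{t\cA}\iota=\iota e^{tL}$. Now (2) follows from (ED) and the spectral radius formula.
\end{proof}

\subsection{Unstable manifolds in Lagrangian formulation}
For a curve on $(-\infty,0]$ or on $[-n,0]$, write $\|z\|_\lambda=\sup_te^{-\lambda t}\|z(t)\|$. For $a\in X_u$ consider the Lyapunov--Perron equation
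\begin{equation}\label{E:LP}
z(t)=e^{t\cA}\iota a+\int_0^te^{(t-s)\cA}\cP_u\cN(z(s))\,ds+\int_{-\infty}^te^{(t-s)\cA}\cP_{cs}\cN(z(s))\,ds .
\end{equation}
Since $\lambda>0$, the right side is a $C^{r-1}$ function of $z$ on a small ball $\|z\|_\lambda\le\ep_0$. By Lemma \ref{L:ED} its Lipschitz constant is $O(\ep_0)$. As usual \cite{CL88}, for $a$ in a small ball $B_{\delta_0}(X_u)$ we obtain a solution $z^a$ of \eqref{E:z}. It is $C^{r-1}$ in $a$, and
\begin{equation}\label{E:za}
\cP_uz^a(0)=\iota a,\qquad z^a(0)=\iota a+O(\|a\|^2),\qquad\|z^a(t)\|\le C\|a\|e^{\lambda_ut}\quad(t\le0).
\end{equation}
The contraction argument gives the last bound with exponent $\lambda$. If it holds with an exponent $\gamma\ge\lambda$, then \eqref{E:LP} and $\|\cN(z)\|\le C\|z\|^2$ give it with exponent $\lambda_u$ when $2\gamma>\lambda_u$, and with exponent $3\gamma/2$ otherwise. So $\lambda_u$ is reached in finitely many steps. Below we decrease $\ep_0$ and $\delta_0$ finitely many times.

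\begin{lemma}\label{L:shadow}
Let $z$ solve \eqref{E:z} on $[-n,0]$, with $\|z\|_\lambda\le\ep_0$ and $\cP_uz(0)=\iota a$, $\|a\|<\delta_0$. Then $\|z-z^a\|_{\lambda_2}\le Ce^{-(\lambda-\lambda_2)n}$ on $[-n,0]$.
\end{lemma}

\begin{proof}
Let $y=z-z^a$. Apply Duhamel's formula to $\cP_uy$ from time $0$, where it vanishes, and to $\cP_{cs}y$ from time $-n$. This gives $\|y\|_{\lambda_2}\le Ce^{\lambda_2n}\|y(-n)\|+C\ep_0\|y\|_{\lambda_2}$. The last term can be absorbed, and $\|y(-n)\|\le2\ep_0e^{-\lambda n}$.
\end{proof}

System \eqref{E:ext} has many solutions outside $\cM$. The next lemma shows that $z^a$ is not one of them.

\begin{lemma}\label{L:phys}
For $\|a\|<\delta_0$ and $t\le0$ we have $z^a(t)\in\cM$, and $U^a=\cE(z^a)$ is a solution of \eqref{E:Euler}.
\end{lemma}

\begin{proof}
Define $\Gamma$ on the range of $\cP_u$ by $\Gamma\iota b=\cP_{cs}(0,Jb)$, so that $\iota b+\Gamma\iota b=(0,Jb)$. Let $I_u(t)$ be the sum of the first two terms on the right of \eqref{E:LP}. On $[-n,0]$ consider
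\[
z(t)=I_u(t)+e^{(t+n)\cA}\Gamma I_u(-n)+\int_{-n}^te^{(t-s)\cA}\cP_{cs}\cN(z(s))\,ds .
\]
The middle term has weighted norm at most $C\|I_u\|_\lambda$, uniformly in $n$. The same contraction argument therefore gives a solution $z_n$ of \eqref{E:z} with $\|z_n\|_\lambda\le C\|a\|$, $\cP_uz_n(0)=\iota a$, and $z_n(-n)=(0,Jb_n)$ for some $b_n\in X_u$.

Let $U_n$ be the solution with $U_n(-n)=b_n$. By Lemma \ref{L:lift} and uniqueness for \eqref{E:z}, its lift from $-n$ equals $z_n$. Thus $U_n$ stays small, it exists on $[-n,0]$, and $z_n(t)\in\cM$ there. By Lemma \ref{L:shadow}, $z_n\to z^a$ uniformly on compact intervals. Since $\cM$ is closed and $\cE$ is continuous, $z^a(t)\in\cM$ and $U_n\to U^a$ in $X$, locally uniformly in $t$. We can then pass to the limit in \eqref{E:U}.
\end{proof}

\subsection{Unstable manifolds in Eulerian formulation}
Define $\Theta(a)=U^a(0)$ for $a\in B_{\delta_0}(X_u)$. This map is continuous into $X$. By \eqref{E:za} and Lemma \ref{L:ED}(1),
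\begin{equation}\label{E:size}
\|\Theta(a)\|_{H^k}=\|a\|+O(\|a\|^2),\qquad\|U^a(t)\|_{H^k}\le Ce^{\lambda_ut}\|\Theta(a)\|_{H^k}\quad(t\le0).
\end{equation}

\begin{lemma}\label{L:homeo}
The map $\Theta$ is a homeomorphism onto its image. Moreover there is $\ep_1>0$ such that every solution on $(-\infty,0]$ with $\|U\|_\lambda\le\ep_1$ satisfies $U(0)\in\Theta(B_{\delta_0}(X_u))$.
\end{lemma}

\begin{proof}
Let $z,\tilde z$ be solutions of \eqref{E:z} in $\cM$ on $[-n,0]$, with weighted norms at most $\ep_0$. Let $w,\tilde w$ be the corresponding Eulerian velocities. Then
\[
(\p_t-\cA_0)(\eta-\tilde\eta)=\big(v_0\circ\psi-v_0\circ\tilde\psi-Dv_0(\eta-\tilde\eta)\big)+w\circ\psi-\tilde w\circ\tilde\psi .
\]
The right side is bounded by $Ce^{\lambda t}\|\eta-\tilde\eta\|_{L^\infty}+\|w-\tilde w\|_{L^\infty}$. Lemma \ref{L:ED} and Gronwall's inequality give
\begin{equation}\label{E:gauge}
\|\eta(0)-\tilde\eta(0)\|_{L^\infty}\le Ce^{-(\lambda-\lambda_1)n}+C\int_{-n}^0e^{-\lambda_1s}\|w(s)-\tilde w(s)\|_{L^\infty}\,ds .
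\end{equation}

Suppose that $\Theta(a_i)\to\Theta(a)$ in $X$. By continuous dependence, $U^{a_i}(t)\to U^a(t)$ for each $t\le0$. Letting $n\to\infty$ in \eqref{E:gauge} and using dominated convergence, we get $\eta^{a_i}(0)\to\eta^a(0)$ uniformly. By \eqref{E:comp}, $Z^{a_i}(0)\to Z^a(0)$ in $L^2$. Hence $\iota a_i=\cP_u(0,Z^{a_i}(0))\to\iota a$. So $\Theta$ is injective, with continuous inverse.

Now let $\|U\|_\lambda\le\ep_1$, and let $z_n=(\eta_n,Z_n)$ be the lift of $U$ from $-n$. Then $\|Z_n(t)\|\le\ep_1e^{\lambda t}$. As long as $\eta_n$ is small,
\[
\|\eta_n(t)\|_{\cC}\le C\int_{-n}^te^{\lambda_1(t-s)}\big(\|\eta_n(s)\|_{\cC}^2+\ep_1e^{\lambda s}\big)ds .
\]
A continuity argument gives $\|z_n\|_\lambda\le C\ep_1$ on $[-n,0]$. By \eqref{E:gauge} with $w=\tilde w$, the sequence $\eta_n(0)$ is Cauchy in $L^\infty$. Thus $Z_n(0)=(JU(0))\circ\psi_n(0)$ converges in $L^2$. Consequently $a_n=\iota^{-1}\cP_u(0,Z_n(0))$ converges to some $a$ with $\|a\|\le C\ep_1<\delta_0$. By Lemma \ref{L:shadow}, $z_n(0)-z^{a_n}(0)\to0$. Therefore $U(0)=\cE(z_n(0))\to\Theta(a)$.
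\end{proof}

\begin{lemma}\label{L:smooth}
For $1\le j\le\min\{r-1,k\}$, the map $\Theta$ is $C^j$ into $X^{k-j}$, and $\sD\Theta(0)h=h$.
\end{lemma}

\begin{proof}
Write $z^a(0)=(\eta,Z)$, and let $\p_h$ denote the derivative in $a$ along $h\in X_u$. For $l\le r-1$ and $|\alpha|+l\le k$, define $l$-linear maps $Y^l_\alpha(a)$ with values in $L^2$ by
\[
Y^0_\alpha=Z_\alpha,\qquad Y_\alpha^{l+1}[\,\cdot\,,h]=\p_hY^l_\alpha-\sum_iY^l_{\alpha+e_i}\,\p_h\eta^i .
\]
We claim that, as distributions in $x$,
\begin{equation}\label{E:weak}
\p_{h_l}\cdots\p_{h_1}\p^\alpha\Theta=Y^l_\alpha[h_1,\dots,h_l]\circ\psi^{-1}.
\end{equation}
This holds for $l=0$. Assume it for $l$, let $|\alpha|+l<k$, and let $f$ be its right side. For $\phi\in C_c^\infty(\Omega)$,
\[
\p_h\int f\phi=\p_h\int Y^l_\alpha\,(\phi\circ\psi)=\int\big((\p_hY_\alpha^l)\circ\psi^{-1}\big)\phi+\int f\,\big((\p_h\eta)\circ\psi^{-1}\big)\cdot\nabla\phi .
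\]
The $C^1$ field $(\p_h\eta)\circ\psi^{-1}$ is divergence free, because $\det D\psi=1$ for all $a$. Also $\p_if=Y^l_{\alpha+e_i}\circ\psi^{-1}$. Integrating by parts gives \eqref{E:weak} for $l+1$.

Next we show that the right side of \eqref{E:weak} is continuous in $a$ in the norm of multilinear maps into $L^2$. The map $Y^l_\alpha$ itself is continuous in this norm. It is a sum of terms $\sD^iZ_\nu$, with $|\nu|+i\le k$, multiplied by $a$-derivatives of $\eta$, and these derivatives take values in $C_b^1$. If $|\nu|<k$, the identity $\nabla Z_\nu=D\psi^T(Z_{\nu+e_m})_{m=1}^d$ shows that $Z_\nu$ is $C^{r-1}$ into $H^1$. If $|\nu|=k$, then $i=0$, and $Z_\nu$ is a single $L^2$ function independent of the directions $h$. So, for fixed $a$, $Y^l_\alpha(a)$ is a norm limit of bounded multilinear maps into $H^1$. The required continuity follows from \eqref{E:comp}.

By the fundamental theorem of calculus, these norm continuous weak derivatives are Fr\'echet derivatives. At $a=0$ we have $Z=0$ and $\p_hZ=Jh$, so $\sD\Theta(0)h=h$.
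\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We restrict $\Theta$ to $\overline{B_\delta(X_u)}$, with $\delta<\delta_0$ small. Lemmas \ref{L:homeo} and \ref{L:smooth} give the homeomorphism property and (1).

Existence, uniqueness and decay in (2) follow from Lemma \ref{L:phys}, local well-posedness and \eqref{E:size}. If $\|a\|\le\delta$, then $U^a$ extends to $t\le1$, and $\|U^a(t+\cdot)\|_\lambda\le\ep_1$ for all $t\le1$. By Lemma \ref{L:homeo}, $U^a(t)=\Theta(a(t))$ for a continuous curve $a(t)$ in $B_{\delta_0}(X_u)$. So the solution can leave $W^u$ only at a time when $\|a(t)\|=\delta$.

For (3), let $U$ decay at a rate $\tilde\lambda>\lambda_*$. We may assume $\tilde\lambda<\lambda_u$. Repeat the construction with $\tilde\lambda$ in place of $\lambda$, and apply Lemma \ref{L:homeo} to $U(t+\cdot)$ with $t$ very negative. By uniqueness and \eqref{E:size}, $U$ in fact decays at the rate $\lambda_u$. Lemma \ref{L:homeo} for the original $\lambda$ now gives $U(t)=\Theta(a(t))$ for very negative $t$. By \eqref{E:size}, $a(t)\to0$ as $t\to-\infty$.

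In (4), the open mapping theorem and interpolation give
\[
\|a\|_{H^k}\le C\|a\|_{H^{k-r_1}}\le C\|a\|_{H^k}^{1-r_1/k}\|a\|_{L^2}^{r_1/k},\qquad a\in X_u .
\]
So the $H^k$ and $L^2$ norms are equivalent on $X_u$. Thus $\sD\Theta(0)$ is injective with closed range in each Hilbert space $X^{k-j}$, and $\Theta$ is a $C^j$ embedding for small $\delta$. By (1) we also have $\|a\|\le C\|\Theta(a)\|_{L^2}$, which gives the last assertion.
\end{proof}

\section{The dichotomy controls the distortion: proof of Proposition \ref{P:chi}}\label{S:chi}

We test (ED) on short waves, following the geometric optics method of \cite{FV91,LH91}; see \cite{Sh06} for its relation to the essential spectrum. The functionals we use are linearized circulations along surfaces of constant density, as in the theorems of Kelvin and Ertel. They do not see the pressure, so the boundary plays no role.

\subsection{An inequality along trajectories}
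Put $A=Dv_0$, $\omega=A-A^T$, $n=\nabla\rho_0$ and $b=\rho_0^{-2}\nabla p_0$. These are all bounded. A dot denotes the derivative along trajectories of $v_0$. Differentiating the steady equations gives
\[
\dot n=-A^Tn,\qquad\dot\omega=-\omega A-A^T\omega+bn^T-nb^T .
\]
Consider the system
\begin{equation}\label{E:ODE}
\dot\xi=-A^T\xi,\qquad\dot a=Aa,\qquad\dot c=-b\cdot a,
\end{equation}
with $\xi,a\in\R^d$ and $c\in\R$. Put $y=(c,a)$ and $q=\omega a-cn$. Then $\xi\cdot a$ and $n\cdot a$ are constant, and
\begin{equation}\label{E:q}
\dot q=-A^Tq+(n\cdot a)b .
\end{equation}

\begin{lemma}\label{L:wave}
Along any trajectory in $\Omega$, every solution of \eqref{E:ODE} with $|\xi(0)|=1$ and $\xi\cdot a=0$ satisfies, for $s,t\ge0$,
\[
|y(0)|\le Ce^{-\lambda_us}\frac{|y(-s)|}{|\xi(-s)|^k}+Ce^{\lambda_{cs}t}\frac{|y(t)|}{|\xi(t)|^k}+C_{s,t}\big(|n\cdot a|+|\xi(0)\wedge q(0)|\big).
\]
The constants do not depend on the trajectory, and $C$ does not depend on $s,t$.
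\end{lemma}

\begin{proof}
We first record an estimate. Let $f\in H^k$ have compact support in $\Omega$. Near that support let $\varphi$ be real, of class $H^{k+1}$, with $\nabla\varphi\ne0$. Then
\begin{equation}\label{E:osc}
\limsup_{\ep\to0}\ \sup_{\|h\|_{H^k}\le1}\ep^{-k}\Big|\int hfe^{i\varphi/\ep}\Big|\le C\big\||\nabla\varphi|^{-k}f\big\|_{L^2}.
\end{equation}
To see this, integrate by parts $k$ times along $\nabla\varphi/|\nabla\varphi|^2$. The terms with $k$ derivatives on $h$ give the right side. The others have the form $\int f_\alpha e^{i\varphi/\ep}\p^\alpha h$, with $|\alpha|<k$ and $f_\alpha\in L^2$ compactly supported. They tend to $0$ uniformly in $h$ by Rellich's theorem, since $f_\alpha e^{i\varphi/\ep}\rightharpoonup0$.

Let $x_0$ be the point of the trajectory at time $0$, and write $\xi,a,c$ for the initial values. Take a real $\phi\in C_c^\infty(\Omega)$, supported in a small ball about $x_0$, with $\|\phi\|_{L^2}=1$. The field
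\[
w^\ep=e^{i\xi\cdot x/\ep}\big(\phi a-i\ep(\xi\cdot\nabla\phi)a+i\ep(a\cdot\nabla\phi)\xi\big)
\]
is divergence free. Put $\sigma^\ep=e^{i\xi\cdot x/\ep}\phi c$. Let $(\mathbf c,\mathbf a)(\tau,x)$ solve the last two equations of \eqref{E:ODE} along all trajectories, with data $(\sigma^\ep,\rho_0w^\ep/\rho_0(x_0))$. Define
\[
\ell_\tau(U)=\int\sigma\,\mathbf c(\tau)+w\cdot\mathbf a(\tau),\qquad\mathbf q=\omega\mathbf a-\mathbf cn .
\]
The field $\mathbf a/\rho_0$ is the push-forward of a divergence free field by $u_0(\tau)$. So it is divergence free and compactly supported, and it is orthogonal to $\nabla\pi$. For solutions of \eqref{E:lin} we therefore have exactly
\begin{equation}\label{E:ell}
\frac d{d\tau}\ell_\tau(U(\tau))=\int w(\tau)\cdot\mathbf q(\tau).
\end{equation}

Let $\varphi=\xi\cdot u_0(-\tau,x)$. The functions $\mathbf c,\mathbf a,\mathbf q$ have the form $e^{i\varphi/\ep}(f_0+\ep f_1)$, with $f_0,f_1\in H^{k+1}$ independent of $\ep$. Write the leading amplitude of $\mathbf q$ as $q^\perp+\vartheta\nabla\varphi$, with $q^\perp\cdot\nabla\varphi=0$. Since $\nabla\cdot w=0$,
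\[
\int w\cdot\vartheta\nabla\varphi\,e^{i\varphi/\ep}=i\ep\int w\cdot\nabla\vartheta\,e^{i\varphi/\ep}.
\]
By \eqref{E:osc}, only $q^\perp$ contributes to \eqref{E:ell} at order $\ep^k$.

Now take $U^\ep=\ep^k\overline{(\sigma^\ep,w^\ep)}$, for which $\limsup_{\ep\to0}\|U^\ep\|_{H^k}\le C|y(0)|$. Integrate \eqref{E:ell} for $e^{\tau L}P_uU^\ep$ on $[-s,0]$ and for $e^{\tau L}P_{cs}U^\ep$ on $[0,t]$. This expresses $\ell_0(U^\ep)$ as
\[
\ell_{-s}(e^{-sL}P_uU^\ep)+\ell_t(e^{tL}P_{cs}U^\ep)
\]
plus two time integrals. Multiply by $\ep^{-k}$ and let $\ep\to0$, using (ED), \eqref{E:osc} and dominated convergence. Then shrink the support of $\phi$ to $x_0$. We obtain
\[
|y(0)|^2\le|y(0)|\Big(Ce^{-\lambda_us}\frac{|y(-s)|}{|\xi(-s)|^k}+Ce^{\lambda_{cs}t}\frac{|y(t)|}{|\xi(t)|^k}+C_{s,t}\sup_{-s\le\tau\le t}\operatorname{dist}\big(q(\tau),\R\xi(\tau)\big)\Big).
\]
By \eqref{E:q}, the supremum is at most $C_{s,t}(|n\cdot a|+|\xi(0)\wedge q(0)|)$.
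\end{proof}

\subsection{Lyapunov exponents}
We use the Oseledets theorem for invertible cocycles \cite{Os68}, together with the following fact \cite{Sc98}, \cite[Appendix A]{Mo13}. If $(f_j)$ is a subadditive sequence of continuous functions over a homeomorphism of a compact metric space, then some ergodic invariant probability measure $\nu$ satisfies $\lim j^{-1}\int f_j\,d\nu=\lim j^{-1}\max f_j$.

\begin{proof}[Proof of Proposition \ref{P:chi}]
We may assume $\chi>0$. To each $x\in\Omega$ attach the sequence
\[
\big((Du_0(1,\cdot),n,\omega)(u_0(j,x))\big)_{j\in\mathbb Z}.
\]
The closure $\mathcal K$ of these sequences in the product topology is compact and shift invariant. Each point of $\mathcal K$ determines bounded sequences $n_j,\omega_j$, and matrices $M_j$ of determinant $1$ which extend the cocycle $Du_0(j,x)$. By continuity,
\begin{equation}\label{E:inv}
n_j\cdot M_ja=n_0\cdot a,\qquad M_ja'\cdot\omega_jM_ja=a'\cdot\omega_0a .
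\end{equation}
The second identity comes from \eqref{E:q}, and holds when $n_0\ne0$ and $a,a'\perp n_0$.

Call $(\xi,a,c)$ \emph{admissible} if
\[
\xi\ne0,\qquad(a,c)\ne0,\qquad a\cdot\xi=a\cdot n_0=0,\qquad\omega_0a-cn_0\in\R\xi .
\]
Apply Lemma \ref{L:wave}, with these initial values and fixed $s,t\in\mathbb N$, along trajectories that approximate the given point of $\mathcal K$. The last term tends to $0$. So, with $C$ independent of $s$ and $t$,
\begin{equation}\label{E:key}
1\le Ce^{-\lambda_us}\,\frac{1+\sum_{j=-s}^0|M_ja|}{|M_{-s}^{-T}\xi|^k}+Ce^{\lambda_{cs}t}\,\frac{1+\sum_{j=0}^t|M_ja|}{|M_t^{-T}\xi|^k}.
\end{equation}

Choose $\nu$ as above for $f_j=\log(|M_j||M_j^{-1}|)$, and fix an Oseledets regular point. There $\R^d=\bigoplus_\gamma O_\gamma$, with $j^{-1}\log|M_jf|\to\gamma$ as $j\to\pm\infty$ for $0\ne f\in O_\gamma$. Also $\sum\gamma\dim O_\gamma=0$. Let $\gamma_+>0$ and $-\gamma_-<0$ be the extreme exponents. Then
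\[
\chi=\gamma_++\gamma_-,\qquad\gamma_\pm\le(d-1)\gamma_\mp .
\]

Suppose that $(\xi,a,c)$ is admissible and $a\in O_\gamma$, where we take $\gamma=0$ if $a=0$. Suppose also that
\begin{equation}\label{E:cond}
\xi\not\perp O_{-\gamma_-},\qquad \xi\not\perp O_{\gamma'}\ \text{ for some $\gamma'$ with }k\gamma'\ge\max\{-\gamma,0\}.
\end{equation}
We have $|M_j^{-T}\xi|\ge|\xi\cdot f|/|M_jf|$ for all $f\neq0$. Taking $f\in O_{\gamma'}$ and using $\lambda_u>0$, we see that the first term in \eqref{E:key} tends to $0$ as $s\to\infty$. Taking $f\in O_{-\gamma_-}$ and letting $t\to\infty$, we get
\begin{equation}\label{E:rule}
\lambda_{cs}\ge k\gamma_--\max\{\gamma,0\}.
\end{equation}

If $n_0=0$, take $a=0$, $c=1$ and a generic $\xi$. Then $\lambda_{cs}\ge k\gamma_-\ge d\gamma_-\ge\chi$.

Now let $n_0\ne0$. Since $n_j$ is bounded, \eqref{E:inv} gives $n_0\perp O_\gamma$ for every $\gamma\ne0$. Hence $O_0\ne\{0\}$, so that $\gamma_+\le(d-2)\gamma_-$ and $\chi\le(k-1)\gamma_-$. By \eqref{E:rule}, it suffices to find an admissible triple that satisfies \eqref{E:cond} with $\gamma\le\gamma_-$.

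The space $P=n_0^\perp$ is the direct sum of the spaces $P_\gamma=P\cap O_\gamma$. Since $\omega_j$ is bounded, \eqref{E:inv} shows that the skew form $\omega_0$ on $P$ pairs $P_\gamma$ only with $P_{-\gamma}$. So its kernel is $K=\bigoplus K_\gamma$, with $K_\gamma\subset P_\gamma$, and $\dim P_\gamma/K_\gamma=\dim P_{-\gamma}/K_{-\gamma}$. It follows that $\sum\gamma\dim K_\gamma=0$. There are two cases.

\emph{Case 1: $K_{-\gamma_-}\ne O_{-\gamma_-}$.} There is $a\in O_{\gamma_-}$ with $\omega_0a\not\perp O_{-\gamma_-}$. Put $\xi=\omega_0a-cn_0$, with $c$ chosen so that $\xi\not\perp O_0$. This triple is admissible, and \eqref{E:cond} holds with $\gamma'=0$.

\emph{Case 2: $K_{-\gamma_-}=O_{-\gamma_-}$.} Choose a basis of $\R^d$, consisting of vectors in the spaces $O_\gamma$, which contains a basis of $K$. One basis vector $f$ lies in $K_{-\gamma_-}$. The exponents of the other basis vectors of $K$ add up to $\gamma_->0$. So one of them, $a$, has exponent $\gamma\le\gamma_-$. Since $a\in K$, we have $\omega_0a=cn_0$ for some $c$. Let $\xi$ be orthogonal to $a$ and have scalar product $1$ with all the other basis vectors. The triple is admissible, and $\xi\cdot f\ne0$. If $\gamma<0$, then \eqref{E:cond} holds with $\gamma'=\gamma_+$, because $k\gamma_+\ge\gamma_-$. If $\gamma\ge0$, it holds with $\gamma'=0$, because some basis vector in $O_0$ lies outside $P$ and so differs from $a$.
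\end{proof}

\section{Unstable manifolds of steady flows in 2-dim domains}\label{S:2D}

For $d=2$, Theorem \ref{T:main} needs only \eqref{E:steady} and (ED). So the dichotomies for weak stratification found in \cite[Propositions 4.1 and 4.3]{LWZ} give unstable manifolds whenever the equilibrium satisfies \eqref{E:steady}.

We finish with a dichotomy that violates the second condition in \eqref{E:old}. The instability of Couette flow with heavier fluid on top is classical in the Boussinesq approximation; see Kuo \cite{Ku63}. What we need here is a resolvent bound for \eqref{E:lin} that is uniform in the wave number.

\begin{proposition}
Let $\Omega=(\R/2\pi\mathbb Z)\times(0,1)$, $g>0$, $\beta=6/g$, and
\[
v_0=(x_2,0),\qquad\rho_0=e^{\beta x_2},\qquad p_0=-g\rho_0/\beta .
\]
For every $k\ge3$, {\rm(ED)} holds with $\dim X_u=\infty$. Hence this equilibrium has an infinite-dimensional unstable manifold as in Theorem \ref{T:main}.
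\end{proposition}

\begin{proof}
The operator $L$ is the orthogonal sum of its restrictions to the modes $e^{imx_1}$. It vanishes for $m=0$, and by conjugation we may assume $m\ge1$. Let $\operatorname{Re}\lambda>0$, write $w=e^{imx_1}(\p_2\phi,-im\phi)$, and use the variable $\zeta=mx_2-i\lambda$. In the equation $(\lambda-L)(\sigma,w)=e^{imx_1}(f^0,f^1,f^2)$, the density is $\sigma=e^{imx_1}(f^0+im\beta\rho_0\phi)/(i\zeta)$. Eliminating it and the pressure gives
\begin{equation}\label{E:TG}
T_{m,\lambda}\phi:=\phi_{\zeta\zeta}-\phi-\frac6{\zeta^2}\phi+\frac\beta m\Big(\phi_\zeta-\frac\phi\zeta\Big)
=\frac{(\rho_0f^1)_\zeta-i\rho_0f^2}{im\rho_0\zeta}+\frac{gf^0}{im\rho_0\zeta^2}
\end{equation}
on the segment $-i\lambda+[0,m]$. The operator $T_{m,\lambda}:H^2\cap H_0^1\to L^2$ is Fredholm of index zero. Without the term containing $\beta/m$, the homogeneous equation has the solutions
\[
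\phi_\pm=e^{\pm\zeta}\big(1\mp3\zeta^{-1}+3\zeta^{-2}\big).
\]
All their zeros have $|\operatorname{Im}\zeta|=\sqrt3/2$. The only zero of $\phi_-$ in the lower half-plane is $-i\lambda_\infty$, where $\lambda_\infty=(\sqrt3-3i)/2$.

Let $\Lambda$ be either a line $\operatorname{Re}\lambda=\gamma\in(0,\sqrt3/2)$ or a small circle about $\lambda_\infty$. We claim that, with norms taken in $\zeta$,
\begin{equation}\label{E:unif}
\|\phi\|_{H^1}\le C\|T_{m,\lambda}\phi\|_{L^2}\qquad\text{for all $\lambda\in\Lambda$ and all large $m$.}
\end{equation}
Otherwise there are $m_n\to\infty$, $\lambda_n\in\Lambda$ and $\phi_n$ with $\|\phi_n\|_{H^1}=1$ and $T_{m_n,\lambda_n}\phi_n\to0$. Pairing with $\bar\phi_n$ gives $1\le6\int|\phi_n/\zeta|^2+o(1)$. Regard $\phi_n$ as a function of $\operatorname{Re}\zeta\in\R$, extended by zero. Since $|\zeta|^{-2}$ is uniformly bounded and decays at infinity, a subsequence has a nonzero weak limit in $H^1(\R)$.

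The limit solves the equation without the $\beta/m$ term on a line or a half-line. It is a multiple of $\phi_-$ if this set is unbounded to the right, and of $\phi_+$ if it is unbounded to the left. So the set is a half-line, and its endpoint is a zero of the corresponding function. If $\Lambda$ is a line, this contradicts $\gamma\ne\sqrt3/2$. If $\Lambda$ is a circle, the half-line extends to the right from $-i\lambda$ with $\lambda\ne\lambda_\infty$, which is again a contradiction. This proves \eqref{E:unif}.

For fixed $m$, $T_{m,\lambda}$ is analytic in $\lambda$. As $|\operatorname{Im}\lambda|\to\infty$ it tends to the invertible operator $\p_\zeta^2+\frac\beta m\p_\zeta-1$. So it is invertible outside a discrete subset of $\operatorname{Re}\lambda>0$. We can therefore choose $\gamma\in(0,\sqrt3/2)$ so that \eqref{E:unif} holds on the line $\operatorname{Re}\lambda=\gamma$ for all $m\ge1$.

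On this line $|\zeta|\ge\gamma$, so the coefficients in \eqref{E:TG} and their $\zeta$-derivatives are uniformly bounded. Differentiating \eqref{E:TG} gives $m\|\phi\|_{H^{k+1}}\le C\|f\|_{H^k}$, and hence $\|(\sigma,w)\|_{H^k}\le C\|f\|_{H^k}$ in the variable $\zeta$. On the $m$th mode, the norm of $H^k(\Omega)$ is uniformly equivalent to $m^{k-1/2}$ times the $H^k$ norm in $\zeta$. Thus $(\lambda-L)^{-1}$ is uniformly bounded on $X$ for $\operatorname{Re}\lambda=\gamma$. In a Hilbert space this implies that $e^L$ has no spectrum on the circle of radius $e^\gamma$, by the Gearhart--Pr\"uss theorem \cite{Pr84}. The Riesz projections give the splitting and the bounds in (ED), with $0<\lambda_{cs}<\gamma<\lambda_u$.

Finally, take a small disc about $\lambda_\infty$ contained in $\operatorname{Re}\lambda>\gamma$. At $\lambda=\lambda_\infty$, cutting off $\phi_-$ near the right endpoint gives $\phi\in H^2\cap H^1_0$ with $\|\phi\|_{H^1}\ge1/C$ and $\|T_{m,\lambda_\infty}\phi\|_{L^2}\le C/m$. If $T_{m,\lambda}$ were invertible throughout the disc, the maximum principle would extend \eqref{E:unif} from its boundary to $\lambda_\infty$. This is impossible for large $m$. So every large wave number carries an eigenvalue in the disc. The corresponding eigenfunctions are smooth and linearly independent, and they lie in the complexification of $X_u$.
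\end{proof}

\end{document}
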